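\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bA}{\bm{A}}\newcommand{\bK}{\bm{K}}\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}\newcommand{\bZ}{\bm{Z}}\newcommand{\bI}{\bm{I}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Matrix and Operator-Valued $\Phi$-Entropy Classes]{Matrix and Operator-Valued $\Phi$-Entropy Classes, and the Hansen--Zhang Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

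\begin{abstract}
We study which functions $\Phi$ generate subadditive matrix $\Phi$-entropies. Operator monotonicity of $\Phi'$ is necessary. We prove that it is also sufficient when $\sup\Phi''\le4\inf\Phi''$, and that the constant $4$ is optimal. This disproves the description of the matrix entropy class conjectured by Hansen and Zhang. Next, we show that no test in a fixed dimension completes the necessary condition: for every $d$ there is a function with operator monotone derivative that satisfies the Chen--Tropp condition for $d\times d$ matrices but not for all matrices. We also determine the operator-valued class of Cheng and Hsieh, which consists of the convex quadratic polynomials. Finally, every classical subadditive $\Phi$-entropy is shown to be subadditive for random matrices up to a factor $2$.
\end{abstract}

\maketitle

\section{Introduction}

For a convex function $\Phi$ on $[0,\infty)$, the $\Phi$-entropy of a random variable $Z\ge0$ is the Jensen gap $\E\Phi(Z)-\Phi(\E Z)$. Its use in concentration of measure rests on subadditivity over independent coordinates, for which there is a simple criterion: $\Phi$ is affine or $1/\Phi''$ is positive and concave \cite{LO00,Cha06}. This class of functions is denoted by \textbf{(C1)}.

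Chen and Tropp \cite{CT14} considered positive semi-definite random matrices and the functional
\[
H_\Phi(\bZ)\triangleq\overline{\mathrm{tr}}\,[\E\Phi(\bZ)-\Phi(\E\bZ)],
\]
where $\overline{\mathrm{tr}}$ is the normalised trace. They introduced one class $\mathrm{\Phi}_d$ for each matrix size $d$. For $\Phi$ in $\textbf{(C2)}\triangleq\bigcap_d\mathrm{\Phi}_d$, and $\bZ$ a function of $n$ independent variables, they proved
\begin{equation}\label{eq:sub}
H_\Phi(\bZ)\le\sum_{i=1}^n\E H^{(i)}_\Phi(\bZ),
\end{equation}
where $H^{(i)}_\Phi$ is the entropy in the $i$-th variable alone. Cheng and Hsieh \cite[Theorem 3.2]{CH16} showed that \textbf{(C2)} has ten equivalent descriptions, among them \eqref{eq:sub}. They also introduced a class \textbf{(C3)} for which \eqref{eq:sub} holds without the trace.

Each of those descriptions is an inequality to be verified for matrices of every size. This paper asks how far membership can be read off from the scalar function $\Phi$.

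\subsection{Our Results}

\begin{table}[h]
\caption{Conditions on a non-affine $\Phi$, compared with membership of \textbf{(C2)}}\label{table}
\centering
\begin{tabular}{c|l|l|l}
\hline
&\textbf{Condition}&\textbf{Necessary}&\textbf{Sufficient}\\ \hline
(a)&$\Phi''$ positive, decreasing, operator convex&no (Cor.~\ref{coro:HZ})&yes \cite{HZ15}\\
(b)&$\Phi'$ operator monotone, $\sup\Phi''\le4\inf\Phi''$&no ($x\log x$)&yes (Thm.~\ref{theo:four})\\
(c)&$\Phi'$ operator monotone, $1/\Phi''$ concave&yes (Thm.~\ref{theo:four})&no (Thm.~\ref{theo:dim})\\
(d)&$\Phi'$ operator monotone, $\Phi\in\mathrm{\Phi}_d$ ($d$ fixed)&yes (Thm.~\ref{theo:four})&no (Thm.~\ref{theo:dim})\\ \hline
\end{tabular}
\end{table}

Table~\ref{table} collects the results on \textbf{(C2)}. First, we characterise the class in the range $\sup\Phi''\le4\inf\Phi''$. In particular $x^2/6-\log(1+x)$ belongs to it, contrary to the conjecture that (a) describes the whole class. The natural replacement for that conjecture is (c). We disprove it too, together with each of the stronger candidates (d).

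Second, we show that \textbf{(C3)} contains only quadratic polynomials (Theorem~\ref{theo:operator}). Third, \eqref{eq:sub} holds on all of \textbf{(C1)} if its right-hand side is doubled (Theorem~\ref{theo:two}).

\subsection{Prior Work}

Chen and Tropp \cite{CT14} proved that $x\log x$ and $x^p$, $1\le p\le2$, belong to \textbf{(C2)}. Equivalent convexity conditions were found in \cite{HZ15,PV15,CH16,Vir19}, and the class is the standing hypothesis in recent work on dependence measures \cite{WG26}. The widest explicit sufficient condition known to us is (a), due to Hansen and Zhang. On the basis of numerical experiments they conjectured that it is necessary \cite[after Proposition 1.4]{HZ15}. We know of no earlier resolution. The necessity of operator monotonicity is a short deduction from \cite[Theorem 1.2(iv)]{HZ15}, in the spirit of Brown's criterion on divided differences \cite{Bro17}. For \textbf{(C3)}, the square function is the one example given in \cite{CH16}.

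Section~\ref{sec:pre} contains the preliminaries. The results on \textbf{(C2)} are stated in Section~\ref{sec:trace}, the class \textbf{(C3)} is determined in Section~\ref{sec:op}, and Section~\ref{sec:app} treats \textbf{(C1)}. The two main theorems are proved in Sections~\ref{sec:pf1} and~\ref{sec:pf2}.

\section{Preliminaries}\label{sec:pre}

Matrices are written in bold. We use $\langle\bA,\bm B\rangle=\Tr\bA^\dagger\bm B$ and the associated norm $\|\cdot\|_2$. The class $\mathrm{\Phi}_d$ consists of the affine functions and of the continuous $\Phi:[0,\infty)\to\mathbb R$ that are $C^2$ on $(0,\infty)$, with $\Phi''>0$, such that $\bA\mapsto(\mathsf D\Phi'[\bA])^{-1}$ is concave on positive definite $d\times d$ matrices. Here $\mathsf D$ is the Fr\'echet derivative. Whenever an entropy is written, $\|\bZ\|$ and $\|\Phi(\bZ)\|$ are assumed integrable. We use the following published facts.

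\begin{enumerate}
\item[(F1)] \cite[Theorem 2.1]{HZ15} For fixed $d$, the concavity condition above is equivalent to joint convexity of $Q_{\Phi''}(\bA,\bX)\triangleq\langle\bX,\mathsf D\Phi'[\bA](\bX)\rangle$ in $\bA\succ\bm0$ and self-adjoint $\bX$.
\item[(F2)] \cite[Theorem 1.3, Proposition 1.4]{HZ15} A positive function on $(0,\infty)$ is decreasing and operator convex if and only if it has the form $c+\int_{[0,\infty)}(x+s)^{-1}\dd\nu(s)$ with $c\ge0$, $\nu\ge0$. If $\Phi''$ has this form, then $\Phi$ extends continuously to $0$ and lies in \textbf{(C2)}.
\item[(F3)] (L\"owner's theory; see \cite[Chapter V]{Bha97}.) The function $\Phi'$ is operator monotone on $(0,\infty)$ if and only if $h=\Phi''$ has the form
\begin{equation}\label{eq:loewner}
h(x)=c+\int_{[0,\infty)}\frac{\dd\mu(s)}{(x+s)^2}
\end{equation}
with $c\ge0$, $\mu\ge0$. A positive function on $(0,\infty)$ is operator concave if and only if it is operator monotone, and then its reciprocal is decreasing and operator convex.
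\end{enumerate}

\subsection{The second variation}

A \emph{test of size $d$} is a quadruple of self-adjoint $d\times d$ matrices $(\bA,\bK,\bX,\bY)$ with $\bA\succ\bm0$. It defines the linear functional
\[
\cL(h)\triangleq\frac12\,\frac{\mathrm d^2}{\mathrm dt^2}\,Q_h(\bA+t\bK,\bX+t\bY)\Big|_{t=0}.
\]
By (F1), a smooth $\Phi$ with $\Phi''>0$, continuous at $0$, lies in $\mathrm{\Phi}_d$ if and only if $\cL(\Phi'')\ge0$ for all tests of size $d$. Put $\bX_s=(\bA+s)^{-1/2}\bX(\bA+s)^{-1/2}$, and define $\bK_s,\bY_s$ likewise.

\begin{lemm}\label{lemm:F}
Let $h$ have the form \eqref{eq:loewner}, with $\mu$ a signed measure and the integral absolutely convergent. Then $\cL(h)=c\|\bY\|_2^2+\int F\dd\mu$, where
\begin{equation}\label{eq:F}
F(s)=\|\bY_s-\bX_s\bK_s-\bK_s\bX_s\|_2^2-\Tr(\bX_s\bK_s)^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:Flow}
F(s)\ge-\tfrac13\|\bY_s\|_2^2\qquad\text{and}\qquad F(s)\ge\|\bX_s\bK_s\|_2^2-\|\bY_s\|_2^2 .
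\end{equation}
\end{lemm}

\begin{proof}
For $h=(x+s)^{-2}$ we have $Q_h(\bA+t\bK,\bX+t\bY)=\Tr[(\bX_s+t\bY_s)(\bI+t\bK_s)^{-1}]^2$. The coefficient of $t^2$ is
\begin{equation}\label{eq:expand}
\Tr\left[\bY_s^2-2\bY_s(\bX_s\bK_s+\bK_s\bX_s)+2\bX_s\bK_s^2\bX_s+(\bX_s\bK_s)^2\right],
\end{equation}
which equals \eqref{eq:F}. Now write $\bX_s\bK_s=\bm P+\mathrm i\bm P'$ with $\bm P,\bm P'$ self-adjoint. Then
\[
F(s)=\|\bY_s\|_2^2-4\langle\bY_s,\bm P\rangle+3\|\bm P\|_2^2+\|\bm P'\|_2^2 .
\]
The two bounds follow from $3\|\bm P-\frac23\bY_s\|_2^2\ge0$ and $2\|\bm P-\bY_s\|_2^2\ge0$.
\end{proof}

We always take $\bA=\operatorname{diag}(a_i)$. Let $\langle f\rangle_{i_1\dots i_k}=\E f(\theta_1a_{i_1}+\dots+\theta_ka_{i_k})$, with $\theta$ uniform on the probability simplex. The Hermite--Genocchi formula gives $\langle(x+s)^{-k}\rangle_{i_1\dots i_k}=\prod_l(a_{i_l}+s)^{-1}$. Hence, for $h$ as in Lemma~\ref{lemm:F}, \eqref{eq:expand} yields
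\begin{equation}\label{eq:entries}
\begin{split}
\cL(h)={}&\sum|Y_{ij}|^2\langle h\rangle_{ij}+\sum Y_{ji}(X_{il}K_{lj}+K_{il}X_{lj})\langle h'\rangle_{ilj}\\
&+\frac16\sum X_{il}K_{lj}(2K_{jm}X_{mi}+X_{jm}K_{mi})\langle h''\rangle_{iljm}.
\end{split}
\end{equation}

\section{Characterisations of Matrix $\Phi$-Entropy Functionals}\label{sec:trace}

Our first result gives a necessary condition and the range in which it is sufficient.

\begin{theo}\label{theo:four}
Let $\Phi$ be continuous and convex on $[0,\infty)$, and $C^2$ on $(0,\infty)$.
\begin{enumerate}
\item[(a)] If $\Phi\in\textnormal{\textbf{(C2)}}$, then $\Phi'$ is operator monotone.
\item[(b)] If $\sup\Phi''\le4\inf\Phi''$, then $\Phi\in\textnormal{\textbf{(C2)}}$ if and only if $\Phi'$ is operator monotone.
\item[(c)] Statement \textnormal{(b)} is false with any larger constant in place of $4$.
\end{enumerate}
\end{theo}

\begin{coro}[The Hansen--Zhang Conjecture Is False]\label{coro:HZ}
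If $\Phi'$ is operator monotone and $\Phi''(0+)<\infty$, then $\Phi(x)+\Phi''(0+)x^2/6$ lies in \textnormal{\textbf{(C2)}}. In particular,
\[
x^2/6-\log(1+x)\in\textnormal{\textbf{(C2)}},
\]
although the second derivative of this function is not operator convex.
\end{coro}

\begin{proof}
The new second derivative takes values in $[\frac13\Phi''(0+),\frac43\Phi''(0+)]$, so (b) applies. The function $\frac13+(1+x)^{-2}$ is positive and decreasing. If it had the form in (F2), then $c=\frac13$, and the total mass of $\nu$ would be $\lim_{x\to\infty}x(1+x)^{-2}=0$, which is absurd.
\end{proof}

The example that proves (c) already fails the classical condition. This suggests that \textbf{(C2)} might consist of the members of \textbf{(C1)} with operator monotone derivative. The next theorem rules this out, and shows that checking larger matrices of a fixed size does not help.

\begin{theo}[No Fixed Dimension Suffices]\label{theo:dim}
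For every $d\ge1$ there is a function $\Phi\in\mathrm{\Phi}_d$, real analytic on $[0,\infty)$, such that $\Phi'$ is operator monotone and $\Phi\notin\textnormal{\textbf{(C2)}}$.
\end{theo}

\section{Operator-Valued $\Phi$-Entropies}\label{sec:op}

Let $\bm H_\Phi(\bZ)=\E\Phi(\bZ)-\Phi(\E\bZ)$. The class \textbf{(C3)} of \cite{CH16} consists of those $\Phi$ for which $\mathsf D^2\Phi[\bA](\bX,\bX)$ is jointly convex in the L\"owner order, for $\bA\succ\bm0$ and self-adjoint $\bX$ of every size.

\begin{theo}\label{theo:operator}
For a continuous convex $\Phi$ on $[0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi\in\textnormal{\textbf{(C3)}}$;
\item[(b)] $\bm H_\Phi(\bZ)\preceq\sum_i\E\bm H^{(i)}_\Phi(\bZ)$ for positive definite functions $\bZ$ of independent variables, in every dimension;
\item[(c)] the inequality in \textnormal{(b)} holds for $2\times2$ matrices that depend on two independent uniform signs;
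\item[(d)] $\Phi(x)=c_0+c_1x+c_2x^2$ with $c_2\ge0$.
\end{enumerate}
\end{theo}

\begin{proof}
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are \cite[Proposition 4.1, Theorem 4.1]{CH16}, and (b)$\Rightarrow$(c) is trivial. Assume (c), which reads
\[
\bm\Delta\triangleq\E\Phi(\bZ)-\E\Phi(\E_1\bZ)-\E\Phi(\E_2\bZ)+\Phi(\E\bZ)\succeq\bm0,
\]
where $\E_i$ averages over the sign $\epsilon_i$. This property passes to averages of the translates $\Phi(\cdot+t)$, $t>0$, and (d) is closed under pointwise limits. So we may assume that $\Phi$ is smooth.

Let $\bm P_1,\bm P_2$ project onto unit vectors in $\mathbb C^2$ with inner product $\frac12$. The matrix $\bm G=\bm P_1\bm P_2+\bm P_2\bm P_1$ has eigenvalues $\frac34$ and $-\frac14$. For $a>0$ and $\bZ=a\bI+t(\epsilon_1\bm P_1+\epsilon_2\bm P_2)$, Taylor expansion gives
\[
\bm\Delta=\tfrac1{24}t^4\,\Phi''''(a)(\bm G+\bm G^2)+o(t^4).
\]
The eigenvalues of $\bm G+\bm G^2$ are $\frac{21}{16}$ and $-\frac3{16}$. Hence $\Phi''''\equiv0$. Next, $\bZ=(a+t\epsilon_1+t\epsilon_2+t^2y\epsilon_1\epsilon_2)\bI$ gives $\bm\Delta=t^4(\frac12\Phi''(a)y^2+\Phi'''(a)y)\bI$. Since $y\in\mathbb R$ is arbitrary, $\Phi'''\equiv0$.
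\end{proof}

Thus operator subadditivity holds only for multiples of the operator-valued variance, which is the case behind the operator Efron--Stein inequality of \cite{CH16}.

\section{Applications: Subadditivity for the Classical Class}\label{sec:app}

Although \textbf{(C2)} is much smaller than \textbf{(C1)}, the difference costs only a constant factor.

\begin{theo}\label{theo:two}
For every $\Phi\in\textnormal{\textbf{(C1)}}$, every matrix size and every $n$,
\[
H_\Phi(\bZ)\le2\sum_{i=1}^n\E H^{(i)}_\Phi(\bZ).
\]
\end{theo}

\begin{proof}
Assume $\Phi$ is not affine. We use a comparison familiar from the theory of interpolation spaces. The positive concave function $g=1/\Phi''$ equals $\alpha+\beta x+\int\min(x,t)\dd\nu(t)$, with $\alpha,\beta\ge0$ and $\nu=-g''\ge0$. The function
\[
\tilde g(x)=\alpha+\beta x+\int\frac{xt}{x+t}\dd\nu(t)
\]
is operator monotone, and $g/2\le\tilde g\le g$. By (F2) and (F3), there is $\tilde\Phi\in\textbf{(C2)}$ with $\tilde\Phi''=1/\tilde g$. Both $\tilde\Phi-\Phi$ and $2\Phi-\tilde\Phi$ are convex. So $\tilde\Phi(\bZ)$ is integrable and, by Jensen's inequality for trace functions, $H_\Phi\le H_{\tilde\Phi}\le2H_\Phi$. The same holds conditionally. Now apply \eqref{eq:sub} to $\tilde\Phi$.
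\end{proof}

\section{Proof of Theorem \ref{theo:four}}\label{sec:pf1}

We may assume that $\Phi$ is not affine.

(a) Let $g(x)=(x-1)/(\Phi'(x)-\Phi'(1))>0$, extended by continuity at $1$. For
\[
\bA=\begin{pmatrix}\bm B&0\\0&1\end{pmatrix},\qquad\bX=\begin{pmatrix}\bm0&\xi\\\xi^\dagger&0\end{pmatrix},
\]
we have $\langle\bX,(\mathsf D\Phi'[\bA])^{-1}\bX\rangle=2\,\xi^\dagger g(\bm B)\xi$. So $g$ is operator concave. By (F3) and (F2),
\[
\Phi'(x)=\Phi'(1)+c(x-1)+\int\frac{x-1}{x+s}\dd\nu(s),
\]
and every term on the right is operator monotone.

(b) Let $h=\Phi''$ have the form \eqref{eq:loewner} with $\mu\ge0$. Then $\inf h=c$ and $\sup h=c+\int s^{-2}\dd\mu$, so the hypothesis says $\int s^{-2}\dd\mu\le3c$. Since $\|\bY_s\|_2\le\|\bY\|_2/s$, the first bound in \eqref{eq:Flow} gives, for a test of any size,
\[
\cL(h)\ge\Big(c-\frac13\int s^{-2}\dd\mu(s)\Big)\|\bY\|_2^2\ge0 .
\]

(c) Let $h=c+(1+x)^{-2}$ with $0<c<\frac13$. Its primitive is operator monotone, and the ratio $\sup h/\inf h=1+1/c$ takes every value above $4$. However, $hh''-2h'^2=2(1+x)^{-4}\big(3c-(1+x)^{-2}\big)$ is negative near $0$. So $1/h$ is not concave. \qed

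\section{Proof of Theorem \ref{theo:dim}}\label{sec:pf2}

We perturb $x\log x$. Call $h$ \emph{admissible} if $x^2h(x)$ is convex on $(0,\infty)$ and
\[
h(x)=\int_1^2\frac{\rho(s)}{x+s}\dd s\quad\text{with $\rho$ real and }|\rho|\le1 .
\]
The convexity condition is the linearisation of \textbf{(C1)} at $\Phi''=1/x$. The first proposition says that, in a fixed dimension, admissible perturbations of polynomially small size are harmless.

\begin{prop}\label{prop:stable}
For each $d$ there is $C_d\ge1$ such that, for $0<\kappa\le\frac12$, every admissible $h$ and every test of size $d$ with $\bA\succeq\kappa\bI$ satisfy
\[
\cL(h)\ge-\kappa\|\bY\|_2^2-\kappa^{-C_d}\cL(1/x).
\]
\end{prop}

The second says that no single exponent works in all dimensions.

\begin{prop}\label{prop:spin}
There is an absolute constant $C_0\ge1$ with the following property. For each $\eta\in(0,\frac12]$ and all sufficiently large $n$, there are a test of size $2^{n+1}$ and a function $h_n$ such that $C_0^{-n}h_n$ is admissible and
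\[
\bA\succeq\mathrm e^{-n}\bI,\qquad\|\bY\|_2^2\le3^n,\qquad\cL(1/x)\le(3\eta)^{2n},\qquad\cL(h_n)\le-\tfrac18 .
\]
\end{prop}

Section~\ref{sec:log} computes $\cL(1/x)$. The propositions are proved in Sections~\ref{sec:stable} and~\ref{sec:spin}, and combined in Section~\ref{sec:end}.

\subsection{The second variation for $x\log x$}\label{sec:log}

Fix a test. Write $\bX=\bA^{1/2}\hat\bX\bA^{1/2}$, and define $\hat\bK,\hat\bY$ likewise. Put $e_s(p)=p/(p+s)$ and introduce the complex measures
\[
u_{ij}=\sum_l\hat K_{il}\hat X_{lj}\,\delta_{a_l},\qquad v_{ij}=\sum_l\hat X_{il}\hat K_{lj}\,\delta_{a_l}.
\]
We write $\nu(f)=\int f\dd\nu$. Inside a sum over $(i,j)$ we abbreviate $a=a_i$, $b=a_j$, $u=u_{ij}$ and $v=v_{ij}$. Let
\[
w(a,b,p)=\Big(\frac1a+\frac1b+\frac1p+\frac p{ab}\Big)^{-1},\qquad \mathrm d\pi_{ab}(s)=e_s(a)e_s(b)\dd s=w(a,b,s)\frac{\mathrm ds}s .
\]
Both $w$ and $\pi_{ab}$ are invariant under the reflection $p\mapsto ab/p$. Denote by $\nu^*$ the image of a measure $\nu$ under this reflection, so that $\nu^*(e_s)=\nu(1)-\nu(e_{ab/s})$. In this notation \eqref{eq:F} becomes
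\begin{equation}\label{eq:Fuv}
F(s)=\sum_{i,j}e_s(a)e_s(b)\Big(|\hat Y_{ij}-u(e_s)-v(e_s)|^2-\re u(e_s)\overline{v(e_s)}\Big).
\end{equation}

\begin{lemm}\label{lemm:log}
Let $D_{ij}(s)=\hat Y_{ij}-u(e_s)-v(e_{ab/s})=\hat Y_{ij}-v(1)-(u-v^*)(e_s)$. Then
\[
\cD^2\triangleq\sum_{i,j}\int|D_{ij}|^2\dd\pi_{ab}=\cL(1/x).
\]
\end{lemm}

\begin{proof}
As in \cite{HZ15}, write $Q_{1/x}(\bA,\bX)=\int_0^1\langle\bX,\mathsf C_{\bA}^{-1}\bX\rangle\dd\theta$, where $\mathsf C_{\bA}\bX=\theta\bA\bX+(1-\theta)\bX\bA$. Along $(\bA+t\bK,\bX+t\bY)$, the coefficient of $t^2$ in the integrand is $\langle\bm R,\mathsf C_{\bA}^{-1}\bm R\rangle$, with $\bm R=\bY-\mathsf C_{\bK}\mathsf C_{\bA}^{-1}\bX$. In the $(i,j)$ entry substitute $s=(1-\theta)b/\theta$. Then $R_{ij}=\sqrt{ab}\,D_{ij}(s)$, and $ab\dd\theta/(\theta a+(1-\theta)b)$ becomes $\mathrm d\pi_{ab}(s)$.
\end{proof}

We also need the quantity
\[
\cN^2\triangleq\int_0^\infty\|\bX_s\bK_s\|_2^2\dd s=\sum_{i,j}\int|u(e_s)|^2\dd\pi_{ab}=\sum_{i,j}\int|v(e_s)|^2\dd\pi_{ab}.
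\]
Since $\cD^2=\int_0^\infty F(s)\dd s$, the second bound in \eqref{eq:Flow} gives
\begin{equation}\label{eq:coer}
\cN^2\le\cD^2+\kappa^{-1}\|\bY\|_2^2\qquad\text{if }\bA\succeq\kappa\bI .
\end{equation}
Finally, let $[\nu]_{ab}^2=\inf_{y\in\mathbb C}\int|y-\nu(e_s)|^2\dd\pi_{ab}(s)$. Then $[\nu^*]_{ab}=[\nu]_{ab}$, and
\begin{equation}\label{eq:semi}
\sum_{i,j}[u]_{ab}^2\le\cN^2,\qquad\sum_{i,j}[v]_{ab}^2\le\cN^2,\qquad\sum_{i,j}[u-v^*]_{ab}^2\le\cD^2 .
\end{equation}

\subsection{Stability in a fixed dimension}\label{sec:stable}

In this subsection the test has size $d$. The constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $d$.

A \emph{kernel} is a smooth real function $k(a,b,p,q)$ on $(0,\infty)^4$. Derivatives of kernels are taken in the logarithms of the variables; note that $\log w$ has bounded derivatives of every positive order. Put $r=4d$ and
\[
W=\sqrt{w(a,b,p)\,w(a,b,q)},\qquad\|k\|_{(j)}=\max_{|\gamma|\le j}\sup\frac{|\partial^\gamma k|}W,\qquad\lambda=\log\frac{pq}{ab}.
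\]
Define
\[
\cM(k)=\re\sum_{i,j}\iint k(a,b,p,q)\dd u(p)\dd\bar v(q)=\re\sum k(a_i,a_j,a_l,a_m)\hat K_{il}\hat X_{lj}\hat K_{jm}\hat X_{mi},
\]
and consider the involutions
\[
S(a,b,p,q)=(p,q,a,b),\qquad J(a,b,p,q)=(a,b,ab/q,ab/p).
\]
Both reverse the sign of $\lambda$. We have $W\circ J=W$ and $W\circ S=\mathrm e^{\lambda/2}W$, and $W$ is homogeneous of degree one. The map $T=(J\circ S)^2$ is the dilation $z\mapsto\mathrm e^{\lambda(z)}z$.

The functional $\cM$ is invariant under $S$ and nearly invariant under $J$:
\begin{equation}\label{eq:sym}
\cM(k\circ S)=\cM(k),\qquad|\cM(k)|\lesssim\|k\|_{(r)}\cN^2,\qquad|\cM(k)-\cM(k\circ J)|\lesssim\|k\|_{(r)}\cN\cD .
\end{equation}
Indeed, exchanging $(i,j)$ with $(l,m)$ conjugates the product of matrix entries, which gives the identity. Lemma~\ref{lemm:atoms}, applied in each variable, shows that $|\iint k\dd\nu\dd\bar\nu'|\lesssim\|k\|_{(r)}[\nu]_{ab}[\nu']_{ab}$ for measures with at most $2d$ atoms. The second claim then follows from \eqref{eq:semi} and the Cauchy--Schwarz inequality. So does the third, because $\cM(k\circ J)$ is obtained from $\cM(k)$ by replacing $u\otimes\bar v$ with $v^*\otimes\bar u^*$, and the difference of these measures is $(u-v^*)\otimes\bar v+v^*\otimes(\bar v-\bar u^*)$.

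If $k$ is supported in $\{\lambda\le1\}$, then $\|k\circ J\circ S\|_{(r)}\lesssim\|k\|_{(r)}$. Using \eqref{eq:sym} twice, we get
\begin{equation}\label{eq:T}
|\cM(k)-\cM(k\circ T)|\lesssim\|k\|_{(r)}\cN\cD\qquad\text{if }\operatorname{supp}k\subseteq\{\lambda\le1\}.
\end{equation}
As a result, when $\cD$ is small only the values of $k$ on $\{\lambda=0\}$ matter.

\begin{lemm}\label{lemm:vanish}
If $k=0$ on $\{\lambda=0\}$, then for $0<\eta\le1$,
\[
|\cM(k)|\lesssim\|k\|_{(2r+1)}\big(\eta\,\cN^2+\eta^{-r-1}\cN\cD\big).
\]
\end{lemm}

\begin{proof}
First let $g$ be a kernel supported in $\{\lambda\le-\eta/2\}$. In logarithmic coordinates $T^n$ is linear with norm $O(1+n)$, and $W\circ T^n=\mathrm e^{n\lambda}W$. Hence $\|g\circ T^n\|_{(r)}\lesssim(1+n)^r\mathrm e^{-n\eta/2}\|g\|_{(r)}$. Summing \eqref{eq:T} over the kernels $g\circ T^n$, $n\ge0$, gives
\begin{equation}\label{eq:far}
|\cM(g)|\lesssim\eta^{-r-1}\|g\|_{(r)}\cN\cD .
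\end{equation}
Applying $J$ to the part where $\lambda>0$ extends \eqref{eq:far} to all $g$ supported in $\{|\lambda|\ge\eta/2\}$.

Now normalise $\|k\|_{(2r+1)}=1$. Fix a smooth $\chi$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. The kernel $(1-\chi(\lambda))k$ is covered by \eqref{eq:far}. By hypothesis $\chi(\lambda)k=\lambda k_1$, where $k_1$ is supported in $\{|\lambda|\le1\}$ and $\|k_1\|_{(2r)}\lesssim1$.

Suppose $1\le j\le r$ and $k_j$ has this support, with $\|k_j\|_{(2r+1-j)}\lesssim1$. By homogeneity of $W$, the kernel $B(z)=\int_{-\infty}^0k_j(\mathrm e^tz)\dd t$ satisfies the same support condition and bound. Taylor's formula with integral remainder gives
\[
B\circ T-B=\int_0^\lambda k_j(\mathrm e^tz)\dd t=\lambda k_j-\lambda^2k_{j+1},
\]
where $k_{j+1}$ is supported in $\{|\lambda|\le1\}$ and $\|k_{j+1}\|_{(2r-j)}\lesssim1$. Since $\lambda\circ T=\lambda$, we may apply \eqref{eq:T} to $\lambda^{j-1}B$ and obtain $\cM(\lambda^jk_j)=\cM(\lambda^{j+1}k_{j+1})+O(\cN\cD)$.

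After $r$ steps it remains to bound $\cM(g)$ for $g=\lambda^{r+1}k_{r+1}$. We have $\|\chi(\lambda/\eta)g\|_{(r)}\lesssim\eta$, so this part contributes $O(\eta\cN^2)$. The remaining part has norm $O(1)$ and is covered by \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Write $h=\alpha/x+h_0$, where $\alpha=\int\rho$ and
\[
h_0(x)=\int_0^2\frac{m(s)}{(x+s)^2}\dd s,\qquad m(s)=-\int_{\max(s,1)}^2\rho .
\]
Then $|\alpha|\le1$, $|m|\le1$, $x^2h_0$ is convex, and $\cL(h)\ge\cL(h_0)-\cD^2$.

\emph{Step 1: reduction to a kernel.} With $f_s=e_{ab/s}-e_s$, we have
\[
\hat Y_{ij}-u(e_s)-v(e_s)=D_{ij}(ab/s)+u(f_s)=D_{ij}(s)+v(f_s).
\]
In \eqref{eq:Fuv}, write the squared modulus as the middle expression times the conjugate of the last one. By Cauchy--Schwarz, every test satisfies
\begin{equation}\label{eq:reduce}
|\cL(h_0)-\cM(\tilde k)|\le\cD^2+4\cN\cD,
\end{equation}
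where, with $\vartheta=(1+\mathrm e^\lambda)^{-1}$,
\[
\tilde k=\int_0^2m(s)e_s(a)e_s(b)\big[f_s(p)f_s(q)-2\vartheta\,e_s(p)e_s(q)\big]\dd s .
\]
The inserted factor $2\vartheta$ does not change $\cM$, since it multiplies an $S$-invariant kernel and $\vartheta+\vartheta\circ S=1$.

Fix a smooth $\xi\ge0$ that vanishes on $(0,\frac12]$ and equals $1$ on $[1,\infty)$. Put
\[
k=\xi(a/\kappa)\xi(b/\kappa)\xi(p/\kappa)\xi(q/\kappa)\,\tilde k .
\]
Then $\cM(k)=\cM(\tilde k)$, because $\bA\succeq\kappa\bI$. To estimate $k$, set $P=p/(ab)$ and $P'=q/(ab)$. When all four variables are at least $\kappa/2$,
\[
W\gtrsim\kappa\,[(1+P)(1+P')]^{-1/2}\gtrsim\kappa^2\vartheta .
\]
In the same region, for $s\le2$, the function $f_s(p)=(1+p/s)^{-1}-(1+sP)^{-1}$ and its derivatives are $O(\kappa^{-2}(1+sP)^{-1})$. Also $\int_0^2(1+sP)^{-2}\dd s\le2/(1+P)$. Cauchy--Schwarz now gives $\|k\|_{(2r+1)}\lesssim\kappa^{-5}$.

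\emph{Step 2: $k+k\circ S\ge0$ on $\{\lambda=0\}$.} Let $ab=pq$. With $\sigma^x$ the first Pauli matrix, consider the auxiliary test
\[
\bA=\bA_1\otimes\bA_2,\qquad\hat\bX=\sigma^x\otimes\bI,\qquad\hat\bK=\bI\otimes\sigma^x,\qquad\hat\bY=\sigma^x\otimes\sigma^x,
\]
where $\bA_1=\operatorname{diag}(1,q/a)$ and $\bA_2=\operatorname{diag}(a,p)$. For this test $u=v^*$ and $\hat Y_{ij}=v(1)$ in every entry, so $\cD=0$. Hence \eqref{eq:reduce} gives $\cL(h_0)=2(\tilde k+\tilde k\circ S)(a,b,p,q)$. On the other hand, with $\Phi_0''=h_0$ and $\bm B_i=\bA_i^{1/2}\sigma^x\bA_i^{1/2}$,
\[
2\cL(h_0)=\partial_s^2\partial_t^2\Tr\Phi_0\big((\bA_1+s\bm B_1)\otimes(\bA_2+t\bm B_2)\big)\big|_{s=t=0}.
\]
In general, $\partial_s^2\Tr f(\bA+s\bm B)|_{s=0}=\sum|B_{ij}|^2\langle f''\rangle_{ij}$ is the integral of $f''$ against a positive measure. Applying this in each tensor factor shows that $2\cL(h_0)$ is the integral of $\partial_x^2\partial_y^2\Phi_0(xy)=(z^2h_0)''|_{z=xy}\ge0$ against a positive measure. The cut-off is non-negative and $S$-invariant, so the claim follows.

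\emph{Step 3: removing the values on $\{\lambda=0\}$.} We return to the given test. For $0<\tau\le1$, Step~2 allows us to define
\[
g(a,b,p)=\Big(\tfrac12(k+k\circ S)(a,b,p,ab/p)+\tau\,w(a,b,p)\Big)^{1/2}.
\]
The derivatives of $g$ up to order $2r+1$ are $O((\kappa\tau)^{-C}w^{1/2})$. Put $k^+=g(a,b,p)\,g(a,b,ab/q)$. By Lemma~\ref{lemm:atoms} and \eqref{eq:semi},
\[
\cM(k^+)=\sum_{i,j}\re u(g)\overline{v^*(g)}\ge-\frac14\sum_{i,j}|(u-v^*)(g)|^2\ge-C(\kappa\tau)^{-C}\cD^2 .
\]
The kernel $k'=k+\tau W-k^+$ equals $\frac12(k-k\circ S)$ on $\{\lambda=0\}$. Therefore $k''=\vartheta\,(k'+k'\circ S)$ vanishes there. Moreover $\cM(k'')=\cM(k')$, and $\|k''\|_{(2r+1)}\lesssim(\kappa\tau)^{-C}$ because $\vartheta\mathrm e^{\lambda/2}\le1$. We have $\cM(k)=\cM(k'')+\cM(k^+)-\tau\cM(W)$. So Lemma~\ref{lemm:vanish}, \eqref{eq:sym} and \eqref{eq:reduce} give
\[
-\cL(h)\lesssim\tau\cN^2+(\kappa\tau)^{-C}\big(\eta\,\cN^2+\eta^{-r-1}\cN\cD+\cD^2\big).
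\]
Choose first $\tau$ and then $\eta$ to be sufficiently high powers of $\kappa$, and apply the arithmetic--geometric mean inequality to $\cN\cD$. This yields $-\cL(h)\le\kappa^2\cN^2+\kappa^{-C}\cD^2$, and \eqref{eq:coer} completes the proof.
\end{proof}

\subsection{A spin chain}\label{sec:spin}

We now prove Proposition~\ref{prop:spin}. The idea is to start from one qubit on which a localised perturbation makes $\cL$ negative. We then add $n$ qubits of higher energy. They make $\cL(1/x)$ very small but have little effect on that perturbation.

\emph{Step 1: the frequencies.} Let $\omega_0\in(0,\frac14)$ be an absolute constant, to be fixed in Step~4. For $1\le j\le n$ put $\omega_j=n\sin\frac{(2j-1)\pi}{4n}$, so that $j-\frac12\le\omega_j\le n$. Let $P$ be a real odd polynomial of degree less than $n$. Bernstein's inequality for the trigonometric polynomial $P(n\sin\theta)$ gives
\[
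\sup_{[-n,n]}|P|\le\max_{1\le j\le n}|P(\omega_j)|+\frac\pi4\sup_{[-n,n]}|P| .
\]
Hence $|P(\omega_0)|\le5\max_{j\ge1}|P(\omega_j)|$. By the Hahn--Banach theorem there are real $c_1,\dots,c_n$ with $\sum|c_j|\le5$ and $\sum c_j\omega_j^k=\omega_0^k$ for odd $k<n$. Set $f_0=g_0=1$, and $f_j=|c_j|^{1/2}$, $g_j=-\operatorname{sgn}(c_j)f_j$ for $j\ge1$. Then
\begin{equation}\label{eq:mom}
\sum_{j=0}^nf_j^2\le6,\qquad|g_j|=f_j,\qquad\sum_{j=0}^nf_jg_j\omega_j^k=0\quad(k<n\text{ odd}).
\end{equation}

\emph{Step 2: the test.} On qubits $0,\dots,n$ take the Jordan--Wigner strings $\gamma_j=\sigma^z_0\cdots\sigma^z_{j-1}\sigma^x_j$ and $\gamma_j'=\sigma^x_j\sigma^z_{j+1}\cdots\sigma^z_n$. Let $\bm E=\frac12\sum_j\omega_j(\bI-\sigma^z_j)=\operatorname{diag}(E_i)$ and $\delta=\eta/n$. Define
\[
\bA=\mathrm e^{-\delta\bm E},\qquad\hat\bX=\bI+\sum_jf_j\gamma_j,\qquad\hat\bK=\bI-\sum_jg_j\gamma_j',\qquad\hat\bY=\hat\bX\hat\bK .
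\]
The iterated commutator $\ad_{\bm E}^k\gamma_j$ equals $\omega_j^k\gamma_j$, with $\sigma^x_j$ replaced by $-\mathrm i\sigma^y_j$ if $k$ is odd. It commutes with $\gamma_l'$ unless $l=j$ and $k$ is odd, and in that case the commutator is $-2\omega_j^k\sigma^z_0\cdots\sigma^z_n$. Thus \eqref{eq:mom} gives
\begin{equation}\label{eq:comm}
[\ad_{\bm E}^k\hat\bX,\hat\bK]=\bm0\qquad(0\le k<n).
\end{equation}
In particular $\hat\bY$ is self-adjoint. The $\gamma_j$ anticommute pairwise, as do the $\gamma_j'$, so $\hat\bX$ and $\hat\bK$ have operator norm at most $1+\sqrt6<4$. Since $\bm0\preceq\bm E\preceq(n^2+1)\bI$, we get $\mathrm e^{-n}\bI\preceq\bA\preceq\bI$, and $\|\bY\|_2^2\le256\cdot2^{n+1}\le3^n$ for large $n$.

Here $\hat Y_{ij}=v(1)$. With $G(y)=e_s(a_j\mathrm e^{-y})$, it follows that
\[
D_{ij}(s)=\sum_l\hat X_{il}\hat K_{lj}\,G(\delta(E_i-E_l))-\sum_l\hat K_{il}\hat X_{lj}\,G(\delta(E_l-E_j)).
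\]
By \eqref{eq:comm}, the Taylor polynomial of $G$ of degree $n-1$ contributes nothing. The function $G$ is analytic and bounded by $1$ on the unit disc, and in each non-zero term its argument has modulus at most $\delta n=\eta$. The Taylor remainder is therefore at most $2\eta^n$, and $|D_{ij}(s)|\le64\eta^n$ by Cauchy--Schwarz. Each $\pi_{ab}$ has mass at most $1$, since $a,b\le1$. By Lemma~\ref{lemm:log}, $\cL(1/x)\le4^{n+1}(64\eta^n)^2\le(3\eta)^{2n}$ for large $n$.

We also record an entrywise bound. The matrix $\bm V=\bI+\sum_jf_j\sigma^x_j$ dominates the absolute values of the entries of $\bX$ and $\bK$, and $\bm V^2$ dominates those of $\bY$. Each diagonal entry of $\bm V^4$ equals $\E(1+\sum_jf_j\epsilon_j)^4\le145$, where the $\epsilon_j$ are independent uniform signs. Consequently:
\begin{itemize}
\item[($*$)] In each sum in \eqref{eq:entries}, with any one index held fixed, the absolute values of the coefficients add up to at most an absolute constant.
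\end{itemize}

\emph{Step 3: the perturbation.} Let $\ell(z)$ be the multiple of $\big(z+\frac32+\sqrt{(z+1)(z+2)}\big)^{-1}$ with $\ell(1)=1$, the root being asymptotic to $z$ at infinity. Put $\zeta(z)=z\ell(z)$. Both functions are analytic and bounded on $\mathbb C\setminus[-2,-1]$. On $(0,1]$,
\[
\frac{x\zeta'(x)}{\zeta(x)}=1-\frac x{\sqrt{(x+1)(x+2)}}\ge\beta\triangleq\zeta'(1)=1-\frac1{\sqrt6}>\frac12,
\]
so $0<\zeta(x)\le x^{1/2}$ there.

Let $\Lambda(t)=\max(0,1-|2t-1|)$, and let $\tau>0$ be a constant that depends only on $\eta$, chosen in Step~4. For $c>0$, polynomials times $\mathrm e^{-cy}$ are dense in $C_0[0,\infty)$, because the Laplace transform of an annihilating measure vanishes to infinite order at $c$. Approximate $\mathrm e^{y/16}\Lambda(y/(\eta\omega_0))^{1/2}$ in this way with $c=\frac\beta2-\frac1{16}$, and square. We obtain a real polynomial $U$, independent of $n$, with
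\begin{equation}\label{eq:U}
\big|\mathrm e^{-\beta y}U(\beta y)^2-\Lambda(y/(\eta\omega_0))\big|\le\tau\mathrm e^{-y/8}\qquad(y\ge0).
\end{equation}
Define
\[
\varphi_n=\ell^3\zeta^n\,U\big(n(1-\zeta)\big)^2,\qquad h_n(z)=z^{-2}\int_0^z(z-y)\varphi_n(y)\dd y .
\]
Then $(x^2h_n)''=\varphi_n\ge0$ on $(0,\infty)$. There is an absolute $C_0\ge1$ such that $|\varphi_n(z)|\le C_0^n(1+|z|)^{-3}$ for large $n$. Because of this decay, $\varphi_n$ and $z\varphi_n$ have no periods around $[-2,-1]$, so $h_n$ is analytic off that interval. Integration along the segment from $0$ to a non-real $z$ shows that $|h_n(z)|\le C_0^n\min(1,|z|^{-1})$. Cauchy's formula, with the contour shrunk to $[-2,-1]$, now shows that $C_0^{-n}h_n$ is admissible.

On $(0,1]$ we have $\varphi_n\le C_\eta\zeta^{n/2}\le C_\eta x^{n/4}$, since $\zeta\le\mathrm e^{-(1-\zeta)}$ and $\mathrm e^{-t/2}U(t)^2$ is bounded for $t\ge0$. Here $C_\eta$ denotes constants depending only on $\eta$. Integrating this bound gives
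\begin{equation}\label{eq:low}
|h_n|+|h_n'|+|h_n''-x^{-2}\varphi_n|\le C_\eta\,n^{-1}x^{n/4-2}\qquad(0<x\le1).
\end{equation}
We claim that, for large $n$,
\begin{equation}\label{eq:bump}
\Big|h_n''(x)-\Lambda\Big(\frac{1-x}{\delta\omega_0}\Big)\Big|\le2\tau x^{n/8}\qquad(0<x\le1).
\end{equation}
Put $x=1-y/n$. For $y\ge R\ge1$ and $n\ge32$, the second term vanishes and $|h_n''|\le C_\eta\mathrm e^{-R/16}x^{n/8}$, which suffices for a large fixed $R$. For $0\le y\le R$, we have $h_n''(x)\to\mathrm e^{-\beta y}U(\beta y)^2$ and $x^{n/8}\to\mathrm e^{-y/8}$ uniformly, so \eqref{eq:U} applies.

\emph{Step 4: the sign of $\cL(h_n)$.} The average of $x^{n/8}$ over any tuple of indices is at most the sum of $\mathrm e^{-\eta E_i/8}$ over that tuple. Furthermore,
\[
\sum_i\mathrm e^{-\eta E_i/8}\le Z_\eta\triangleq2\prod_{j\ge1}\big(1+\mathrm e^{-\eta(j-1/2)/8}\big)<\infty
\]
uniformly in $n$. Insert \eqref{eq:low} and \eqref{eq:bump} into \eqref{eq:entries} and use ($*$). With $t_i=(1-a_i)/(\delta\omega_0)$, we find that $\cL(h_n)$ differs from
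\begin{equation}\label{eq:main}
\frac16\sum X_{il}K_{lj}(2K_{jm}X_{mi}+X_{jm}K_{mi})\;\E\Lambda(\theta_1t_i+\theta_2t_l+\theta_3t_j+\theta_4t_m)
\end{equation}
by at most $(C\tau+o(1))Z_\eta$, where $C$ is absolute. Choose $\tau$ so that this is at most $\frac1{24}$ for large $n$.

Call the two basis states of energies $0$ and $\omega_0$ \emph{low}, and label them $0$ and $1$. Then $t_0=0$ and $t_1\to1$. Every other state has $E_i\ge\frac12$, and hence $t_i\ge1/(4\omega_0)>1$. So the terms of \eqref{eq:main} with no low index vanish. In a term with both low and other indices, the expectation is at most $\mathbb P(\theta_1\le4\omega_0)\le12\omega_0$. By ($*$) these terms total at most $C\omega_0$ in absolute value. Fix $\omega_0$ so that $C\omega_0\le\frac1{24}$.

On the low states, $\bX\to\bI+\sigma^x$ and $\bK\to\bI-\sigma^x$. Mark each occurrence of the state $i$ by a variable $z_i$. The limiting coefficients then have the generating polynomial
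\[
2(z_0+z_1)^2(z_0-z_1)^2+(z_0-z_1)^4=3z_0^4-4z_0^3z_1+2z_0^2z_1^2-4z_0z_1^3+3z_1^4 .
\]
The sums of one, two and three of the $\theta$'s have densities $3(1-t)^2$, $6t(1-t)$ and $3t^2$. Since $\Lambda(0)=\Lambda(1)=0$, the all-low terms converge to
\[
-2\int_0^1(1-3t+3t^2)\Lambda(t)\dd t\le-\frac12\int_0^1\Lambda(t)\dd t=-\frac14 .
\]
Hence $\cL(h_n)\le-\frac18$ for large $n$. This proves Proposition~\ref{prop:spin}. \qed

\subsection{Completion of the proof}\label{sec:end}

Given $d$, choose $\eta\in(0,\frac12]$ with $(3\eta)^2<C_0^{-1}(4C_0)^{-C_d}$. For large $n$, take $h_n$ from Proposition~\ref{prop:spin} and put
\[
\kappa=(4C_0)^{-n},\qquad\varepsilon=\kappa^{C_d},\qquad h(x)=\frac1x+\varepsilon\big(C_0^{-n}h_n(x)+\kappa\big).
\]
Let $\Phi''(x)=h(x+\kappa)$. Then $\Phi$ is real analytic on $[0,\infty)$. The function $h$ has the form \eqref{eq:loewner}, with $c=\varepsilon\kappa$ and with $\mu$ of density at least $1-\varepsilon>0$. So $\Phi''>0$ and $\Phi'$ is operator monotone.

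Since $\cL(1)=\|\bY\|_2^2$, Proposition~\ref{prop:stable} says that $\cL(h)\ge0$ for every test of size $d$ with $\bA\succeq\kappa\bI$. Hence $\Phi\in\mathrm{\Phi}_d$. The test of Proposition~\ref{prop:spin} has $\bA\succ\kappa\bI$ and
\[
\cL(h)\le(3\eta)^{2n}-\varepsilon C_0^{-n}\big(\tfrac18-(\tfrac34)^n\big).
\]
By the choice of $\eta$, this is negative for large $n$. Replacing $\bA$ with $\bA-\kappa\bI$ shows that $\Phi\notin\mathrm{\Phi}_{2^{n+1}}$. \qed

\section{Conclusion}

The class \textbf{(C2)} is strictly larger than Hansen and Zhang conjectured. It is characterised by operator monotonicity of $\Phi'$ when $\sup\Phi''\le4\inf\Phi''$, and the constant $4$ cannot be raised. In general, operator monotonicity together with the Chen--Tropp condition in any one dimension is insufficient. The class \textbf{(C3)} is determined completely.

Two questions are not settled here. We have no closed-form description of the whole of \textbf{(C2)}; Theorem~\ref{theo:dim} excludes the natural candidates but not every conceivable one. We also do not know the best constant in Theorem~\ref{theo:two}. It is greater than $1$, by Theorem~\ref{theo:dim} and the equivalence of \eqref{eq:sub} with membership of \textbf{(C2)}.

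\appendix
\section{An Auxiliary Lemma}

We use the notation of Section~\ref{sec:log}.

\begin{lemm}\label{lemm:atoms}
Let $a,b>0$, and let $\nu$ be a complex measure supported on at most $2d$ points of $(0,\infty)$. Suppose $f$ is smooth and $|(p\partial_p)^jf(p)|\le w(a,b,p)^{1/2}$ for $0\le j\le2d$ and $p>0$. Then $|\nu(f)|\le C[\nu]_{ab}$, where $C$ depends only on $d$.
\end{lemm}

\begin{proof}
Fix $y\in\mathbb C$, and let $p_l$ be the distinct atoms of $\nu$. There is a polynomial $P$ of degree at most $2d$ with
\[
y-\nu(e_s)=P(s)\prod_l\frac{1+p_l}{s+p_l}.
\]
For $s\in[1,2]$, each factor of the product lies in $[\frac12,1]$. All norms on polynomials of degree at most $2d$ are equivalent, so the coefficients of $P$ are $O(I)$, where $I^2=\int_1^2|y-\nu(e_s)|^2\dd s$.

Let $f_0$ be smooth and supported in $[\frac12,2]$. Call an atom \emph{near} if it lies in $[\frac14,4]$, and \emph{far} otherwise. The residue of the displayed function at $s=-p_l$ is $-p_l\,\nu(\{p_l\})$. Therefore $\nu(f_0)$ equals $\pm\prod_{\text{near}}(1+p_l)$ times the divided difference, at the near atoms, of
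\[
p\mapsto\frac{f_0(p)P(-p)}p\prod_{\text{far}}\frac{1+p_l}{p_l-p}.
\]
The far factors have bounded derivatives on $[\frac12,2]$. A divided difference of order $j$ is bounded by the supremum of the $j$-th derivative. Hence $|\nu(f_0)|\le C\|f_0\|_{C^{2d}}\,I$.

Now split $f=\sum_{k\in\mathbb Z}f_k$ by a smooth dyadic partition of unity, with $f_k$ supported in $[2^{k-1},2^{k+1}]$. The function $e_s(p)$ is invariant under joint scaling of $s$ and $p$, and $w(a,b,\cdot)$ varies by a bounded factor on each such interval. Rescaling the last estimate gives
\[
|\nu(f_k)|^2\le C\,w(a,b,2^k)\int_{2^k}^{2^{k+1}}|y-\nu(e_s)|^2\frac{\mathrm ds}s\le C'\int|y-\nu(e_s)|^2\dd\pi_{ab}(s).
\]
At most $4d$ of the numbers $\nu(f_k)$ are non-zero. Sum them and minimise over $y$.
\end{proof}

\end{document}
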